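\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\N}{{\cal N}}
\newcommand{\ov}{\overline}
\newcommand{\res}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Auxiliary fields in four dimensional ${\cal R}^4$ supergravity}
\vskip 8mm
{\bf Abstract}
\end{center}
\begin{quotation}\noindent
Moura conjectured that, in ${\cal R}^4$ supergravity, an auxiliary field can be eliminated precisely when its multiplet contains no physical field. We decide this conjecture for the $W^2\ov W^2$ correction in the three standard versions of both $\N=1$ and $\N=2$ supergravity, with all fermionic terms included. For $\N=1$ it is true. For $\N=2$ its negative half is true. The second compensator is determined on shell by the other multiplets, but some of its fields cannot be eliminated by their own equations. We then show that the obstruction does not depend on the choice of $W^2\ov W^2$. In old and new minimal $\N=1$ supergravity, no supersymmetrization of ${\cal R}^4$ that starts at fourth order in the curvature superfields allows the auxiliary vector to be eliminated. A corresponding result holds for $\N=2$ invariants of the minimal multiplet.
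\end{quotation}

\section{$\N=1,2$ supergravity: compensators and auxiliary fields}

An off-shell Poincar\'e supergravity is made of a Weyl multiplet and one or two compensators, with the extra gauge symmetries fixed. We first collect the known facts that we need about the two-derivative actions $S_0$. The symbol $\sim$ introduces a sum of terms whose constant coefficients are nonzero and are not written. A vertical bar means $\theta=0$. We give the vielbein dimension 0, the gravitino dimension $1/2$ and $\partial_m$ dimension 1.

\subsection{The $\N=1$ case}

The Weyl multiplet is $(e_\mu^m,\psi_\mu,A_\mu)$. The compensator defines a real superfield $\Omega$ of weight 2, and we use the gauge $\Omega|=1$. The three versions are \cite{n1}:
\begin{center}
\begin{tabular}{lll}
version & $\Omega$ & fields left from the compensator\\ \hline
old minimal & $\varphi\ov\varphi$, $\varphi$ chiral & complex scalar $M$\\
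new minimal & $L$, real linear & vector $V_m$\\
nonminimal & $(\Sigma\ov\Sigma)^\nu$, $\Sigma$ complex linear & complex scalar and vector,\\
&($\nu\neq0,\frac12$)& spinors of dimensions $\frac12$, $\frac32$
\end{tabular}
\end{center}
The vector $V_m$ is the dual field strength of a two-form. A gauge field is never fixed by its equation, so we use the locally equivalent first order form. There $V_m$ is unconstrained, and the multiplier that imposes its Bianchi identity is gauged away by the local U(1).

Call $z$ the fields in the last column. In each version the bosons among them enter $S_0$ without derivatives, with a constant nondegenerate Hessian. (For the nonminimal vector, its determinant is proportional to $\nu^2(2\nu-1)$.) The spinor of dimension $3/2$ is a multiplier which fixes the one of dimension $1/2$. Solving in order of increasing dimension, we find for any sources $J$
\begin{equation}
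\frac{\delta S_0}{\delta z}=J\quad\Longleftrightarrow\quad z=Z_0(y,J), \label{Z0}
\end{equation}
where $Z_0$ depends on finitely many derivatives of $J$ and of the other fields $y$.

The old minimal curvature superfields are $G_m$ and the chiral $R$ and $W_{ABC}$. We normalize $A_m=G_m|$. At the linearized level
\begin{equation}
\ov D^{\dot A}G_{A\dot A}\propto D_AR,\qquad D^AW_{ABC}\propto\partial_{(B}{}^{\dot A}G_{C)\dot A}. \label{bianchi}
\end{equation}
The totally symmetric parts of $DW|$ and $[D,\ov D]G|$ are the Weyl spinor $C_{ABCD}$ and the traceless Ricci tensor.

In the new minimal version $R=0$ and $G_m|=V_m$, while $\chi_A=\ov D^{\dot A}G_{A\dot A}$ is the U(1) field strength. An old minimal geometry with $R=0$ is also a new minimal one, with $L=\varphi\ov\varphi$ and $V_m=A_m$. The vectors enter the new minimal lagrangian through
\begin{equation}
2V\cdot A-V^2=a^2-b^2,\qquad a_m=A_m,\quad b_m=V_m-A_m . \label{ab}
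\end{equation}

\subsection{The $\N=2$ case}

We use the names of \cite{talk,m2}. The Weyl multiplet and a vector compensator ${\cal F}$, in the gauge ${\cal F}=1$, form the {\em minimal multiplet}. Besides the graviton, the gravitini and the graviphoton, it contains the auxiliary fields
\begin{equation}
U_m,\quad\Phi_m^{ab},\quad Y_{AB},\quad X_{ab},\quad\Lambda_A^a,\quad I . \label{min}
\end{equation}
Here $U$ and $\Phi$ are the U(1) and SU(2) connections, $X$ comes from ${\cal F}$, and $\Lambda$ and $I$ are the superconformal auxiliary spinor and scalar, of dimensions $3/2$ and 2. The graviphoton field strength is proportional to $W_{AB}+Y_{AB}$, where $W_{AB}$ is the Weyl superfield.

The second compensator is a nonlinear multiplet (the ``old minimal'' version), a hypermultiplet with central charge, or a tensor multiplet \cite{n2}. Each leaves a spinor doublet $\rho$ of dimension $1/2$ and some scalars $P$ of dimension 1.

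The nonlinear multiplet also leaves a vector $H_m$. It has no action of its own. Instead it imposes a constraint $I=\hat I$, where
\begin{equation}
\hat I\sim{\cal R}+\nabla^mH_m+H^2+P\ov P+\Phi^2+(\rho\Lambda+\rho\nabla\ov\rho+{\rm h.c.})+\dots \label{Ihat}
\end{equation}
and the dots are further fermionic terms of dimension 2. The other two multiplets leave a real scalar $\sigma$, and their actions contain $e^{2\sigma}I$. We treat the two-form of the tensor multiplet in first order form, with a vector $E_m$.

With the physical fields in their vacuum, the quadratic lagrangian is
\begin{equation}
{\cal L}_0^{(2)}\sim U^2+\Phi^2+X^2+P\ov P+(Y^2+\rho\Lambda+{\rm h.c.})+\rho\partial\ov\rho+
\begin{cases}H^2&\text{nonlinear,}\\ \sigma I+\sigma\Box\sigma&\text{otherwise.}\end{cases} \label{L02}
\end{equation}
In the tensor version the term $(\Phi^3)^2$ of one SU(2) component is replaced by $E^2+E\cdot\Phi^3$.

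\subsection{Eliminating a set of fields}

Let $S=S_0+\alpha S_1$. By a {\em local function} we mean a smooth function of $\alpha$ and of finitely many derivatives of the fields, defined near $\alpha=0$ and near the flat vacuum. Let $z$ be a set of auxiliary fields, each taken with all its components, and let $y$ be the remaining fields. We call $z$ {\em eliminable} if
\begin{itemize}
\item $\delta S/\delta z=0$ is equivalent to $z=Z(y)$, with $Z$ local \cite{bbh};
\item the solution is regular: the Hessian $K=\delta^2S/\delta z^2$ at $z=Z(y)$ has an inverse which is a differential operator of finite order with local coefficients \cite{bg}.
\end{itemize}
The presence of derivatives in the equations does not decide this question. The pair $(\rho,\Lambda)$ in (\ref{L02}) has a kinetic term and is eliminable at $\alpha=0$. We therefore need two tests.

\paragraph{A sufficient condition.}
Suppose that (\ref{Z0}) holds and that $\delta S_1/\delta z$ vanishes when the gravitino does. Then $\delta S/\delta z=J$ reads $z=Z_0(y,J-\alpha\,\delta S_1/\delta z)$. Writing $z=Z_0(y,J)_{\psi=0}+\xi$, we get an equation $\xi=F(\xi)$. The function $F$ vanishes at $\psi=0$, and contains $\psi$ and $\xi$ with at most $r$ derivatives each, for some $r$.

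Expand $\xi=\sum_{k\geq1}\xi_k$ by degree in $\psi$. Each term of $\xi_k$ has $m\geq1$ explicit factors $\partial^{\leq r}\psi$ and some factors $\partial^{\leq r}\xi_{k_j}$, with $m+\sum k_j=k$. This determines $\xi_k$ recursively. By induction, the total number of derivatives on the gravitini in a monomial of $\xi_k$ is at most $r(2k-1)$, because
\begin{equation}
mr+\sum_j\big(r+r(2k_j-1)\big)=r(2k-m)\leq r(2k-1).
\end{equation}
Hence at least $k/2$ of the $k$ gravitini carry at most $4r$ derivatives. There is only a finite number $n$ of such anticommuting variables, so $\xi_k=0$ for $k>2n$. (For related nilpotency properties of differential Grassmann algebras see \cite{pog}.)

The series thus terminates and gives an exact local solution $Z(y,J)$. It is unique. Indeed, the difference $d$ of two solutions obeys $d={\cal D}d$, where every coefficient of the operator ${\cal D}$ contains $\psi$, so $d$ has arbitrarily high Grassmann degree. The derivative of $Z$ with respect to $J$ inverts $K$. We have proved:

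\res{Test A}{If (\ref{Z0}) holds and $\delta S_1/\delta z$ vanishes at $\psi=0$, then $z$ is eliminable.}

\paragraph{A necessary condition.}
Now suppose that $z$ is eliminable and that $S_1$ starts at fourth order in the fields. The Taylor coefficients of $Z$ and $K^{-1}$ at the vacuum are polynomials obeying polynomial identities, so we may evaluate them on complex fields.

Take the metric $\eta+\epsilon(h_1+h_2)$, with all other fields $y$ in the vacuum. Here $h_1$ is a complex plane gravitational wave along $x^3$ with only a dotted Weyl spinor, and $h_2$ is its image under the rotation $\Pi$ by $\pi$ about $x^1$. The two waves carry spins $\pm2$ about $x^3$. Their linearized curvature obeys
\begin{equation}
{\cal R}_{mn}=0,\qquad C=0,\qquad \ov C^2\propto e^{iqt},\quad q\neq0 . \label{waves}
\end{equation}

Put $z=\epsilon\zeta$ and $\gamma=\alpha\epsilon^2$. Then $\epsilon^{-2}S=S_0^{(2)}+\gamma S_1^{(4)}+O(\epsilon)$, where superscripts give the degree in the fields. Let $K_0$ and $K_1$ be the $\zeta$ Hessians of $S_0^{(2)}$ and $S_1^{(4)}$ at $\zeta=0$. Since $K_0$ is $K$ in the vacuum, it has a differential inverse.

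The terms of $S_0^{(2)}$ and $S_1^{(4)}$ linear in $\zeta$ contain one or three waves. They would need a component of $\zeta$ of spin $\pm2$ or $\pm6$, so they vanish. The unique power series solution therefore has $\zeta=O(\epsilon)$, and $K=K_0+\gamma K_1+O(\epsilon)$. The coefficient of $\alpha^n\epsilon^{2n}$ in $K^{-1}$ is then
\begin{equation}
(-N)^nK_0^{-1},\qquad N=K_0^{-1}K_1 .
\end{equation}
Its order cannot exceed that of $K^{-1}$. We have proved:

\res{Test B}{If $z$ is eliminable, then $K_0$ has a differential inverse and the powers of $N$ have bounded order. On any invariant subspace where $N$ has positive order, its principal symbol is therefore nilpotent.}

Two invariant subspaces will be useful. On fields that depend only on $t$ and $x^3$, the $h_1^2$ and $h_2^2$ terms of $K_1$ vanish, since they would change the spin by 4. The $h_1h_2$ term is proportional to $e^{iqt}$, and commutes with $\Pi$ and with rotations about $x^3$. Thus $N$ preserves
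\begin{itemize}
\item[($\perp$)] the fields of spin $+1$ that depend only on $t$ and $x^3$;
\item[($\parallel$)] the fields of spin 0, odd under $\Pi$, that depend only on $t$.
\end{itemize}
Neither sector contains scalars. A vector has one component in each, and has no divergence there.

\section{The leading string correction}

The supersymmetric extension of $C^2\ov C^2$ goes back to \cite{dks}. Moura studied it off shell in the two old minimal theories \cite{m1,m2}. For $\N=1$ he solved for $M$ and found a differential equation for $A_m$. For $\N=2$ he found derivatives of the fields (\ref{min}). He checked that derivatives of $P$ and $H_m$ cancel, apart from $\nabla^mH_m$, and left the case of $\rho$ open.

He then conjectured \cite{m2,talk} that, in all versions, auxiliary fields of multiplets with physical fields cannot be eliminated, while those of the other compensators can. The conjecture is restated in \cite{m08}. The bosonic $\N=2$ lagrangian can be read from \cite{dkz}, and \cite{ops} reviews the subject. We know of no earlier proof or disproof of the conjecture.

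\subsection{The $\N=1$ case}

In all three versions the correction is
\begin{equation}
S_1=\int d^4x\,d^4\theta\,E\,\frac{W^2\ov W^2}{\Omega^2}, \label{S1}
\end{equation}
which is that of \cite{m1} when $\varphi=1$.

Set $\psi=0$, keeping the fermions of the compensator. All fermionic components of $W_{ABC}$ then vanish, since they are built from the Weyl multiplet. Each of the four spinor derivatives in the measure must therefore act on a different factor $W$ or $\ov W$, and none is left for $\Omega$. By (\ref{bianchi}),
\begin{equation}
S_1\big|_{\psi=0}\propto\int d^4x\,e\,\big|C^2+\kappa f^2\big|^2,\qquad\kappa\neq0, \label{bos}
\end{equation}
where $f_{AB}$ is the undotted part of the curl of $A_m$. No field of the compensator appears in (\ref{bos}), so Test A applies to these fields.

Now let $z$ be $A_m$, alone or together with the fields of the compensator, and suppose it is eliminable. By (\ref{bos}), $K_1$ is the Hessian of $\kappa\ov C^2f^2$ and acts only on $A_m$. The $AA$ block of $N^n$ is then $(gK_1)^n$, where the number $g$ is the $AA$ block of $K_0^{-1}$. If $z$ is $A_m$ alone, clearly $g\neq0$. Otherwise $g\neq0$ by Cramer's rule, because the compensator block of $K_0$ is invertible. In the sector ($\parallel$), $gK_1$ is a scalar operator of order two, which contradicts Test B. Hence:

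\res{Result 1}{The conjecture holds for (\ref{S1}) in old minimal, new minimal and nonminimal supergravity. The fields of the compensator are eliminable, exactly in $\alpha$ and in the fermions. The vector $A_m$ is not eliminable, alone or together with them.}

\subsection{The $\N=2$ case}

The correction of \cite{m2} is the ${\cal F}=1$ form of the superconformal invariant
\begin{equation}
S_1=\int d^4x\,d^8\theta\,E\,\Psi\ov\Psi,\qquad\Psi=W^2/{\cal F}^2, \label{S2}
\end{equation}
which belongs to the class constructed in \cite{dkz}. It is a functional of the minimal multiplet alone. In the nonlinear version it therefore depends on $\rho$, $P$ and $H_m$ only through $\hat I$. This explains the cancellations found in \cite{m2} and extends them to $\rho$.

\paragraph{Solving for the second compensator.}
Let $S_{\rm min}$ be the vector multiplet action plus $\alpha S_1$, with $I$ treated as independent. Define
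\begin{equation}
\lambda=e^{-1}\frac{\delta S_{\rm min}}{\delta I},\qquad\mu=e^{-1}\frac{\delta S_{\rm min}}{\delta\Lambda}.
\end{equation}
These are local functions of the minimal multiplet. We normalize the action so that $\lambda=1$ in the vacuum.

In the nonlinear version the action is $S_{\rm min}$ at $I=\hat I$. By dimension, $\Lambda$ enters $\hat I$ linearly and without derivatives, multiplied by $c_1\rho+c_2\sigma^m\ov\psi_m$, and $c_1\neq0$ by (\ref{Ihat}). Likewise, $P$ and $H_m$ enter at most quadratically, with no derivative except $\nabla^mH_m$. The equations of $\Lambda$, $P$ and $H_m$ are thus
\begin{equation}
\mu+\lambda\frac{\partial\hat I}{\partial\Lambda}=0,\qquad
\lambda\frac{\partial\hat I}{\partial P}=0,\qquad
\lambda\frac{\partial\hat I}{\partial H^m}\propto\partial_m\lambda ,
\end{equation}
and they give, exactly,
\begin{align}
c_1\rho&=-\mu/\lambda-c_2\sigma^m\ov\psi_m,\nonumber\\
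P&=\text{bilinears in }\rho,\psi, \label{sol}\\
H_m&=c_3\,\partial_m\ln\lambda+\text{bilinears in }\rho,\psi .\nonumber
\end{align}
On the solution for $P$, its Hessian is $\lambda\,\partial^2\hat I/\partial P\partial\ov P$. So $P$ is eliminable.

In the other two versions the equation of $I$ is $e^{2\sigma}=\lambda$. That of $\Lambda$ is again the first line of (\ref{sol}), once $\rho$ is rescaled by a power of $e^\sigma$. The equations of $P$ and $E_m$ are not corrected at all, so these fields are eliminable.

\paragraph{The obstructions.}
We now apply Test B. On the background (\ref{waves}) the linearized $W$ vanishes, and $\ov W^2$ has only its highest component $\ov C^2$. Thus $K_1$ is the Hessian of $\ov C^2\,D^4W^2|$. The second factor is the chiral lagrangian of linearized conformal supergravity \cite{brw}, whose auxiliary field terms are
\begin{equation}
D^4W^2|\sim f(U)^2+f(\Phi)^2+Y^{AB}\partial_{A\dot A}\partial_{B\dot B}\ov Y^{\dot A\dot B}+\Lambda\partial\ov\Lambda+I^2 . \label{csg}
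\end{equation}
In the nonlinear version, $I\propto\partial^mH_m$ here.

Let $z$ be eliminable. By (\ref{L02}), invertibility of $K_0$ forces $z$ to contain both or neither of $(\rho,\Lambda)$, and both or neither of $(\sigma,I)$. In the tensor version it must contain $E$ if it contains $\Phi$. For each of the pairs $(\rho,\Lambda)$, $(\sigma,I)$ and $(E,\Phi^3)$,
\begin{equation}
K_0=\begin{pmatrix}k&1\\1&0\end{pmatrix},\qquad K_0^{-1}=\begin{pmatrix}0&1\\1&-k\end{pmatrix},
\end{equation}
where $k$ is respectively the Dirac operator, $\Box$, or a nonzero number. Neither $K_1$ nor $K_0^{-1}$ connects different terms of (\ref{csg}). So, for each field in (\ref{csg}) that lies in $z$, the diagonal block of $N^n$ is the $n$th power of the diagonal block of $N$. Up to a nonzero multiple of $\ov C^2$, these blocks have the principal symbols
\begin{center}
\begin{tabular}{cccc}
$U,\ \Phi$ & $(Y,\ov Y)$ & $\Lambda,\ I$ & $H$\\ \hline
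$p^2\delta_m^n-p_mp^n$ & a matrix with square $(p^2)^2$ & $p^2$ & $p_mp^n$
\end{tabular}
\end{center}
None is nilpotent for $p^2\neq0$. Hence $z$ can contain only $X$, $P$ and $E$.

The field $X$ is absent from (\ref{csg}), so it needs another background. Take flat space with a small constant $Y_{AB}$ such that $Y^2\neq0$, and all other fields $y$ zero. By SU(2) invariance $X=0$ solves its equation, and its Hessian does not mix with those of $P$ and $E$.

Let $B_{ab}$ be the triplet component of $\Psi$. By eq.~(4.2) of \cite{dkz}, the bosonic lagrangian of (\ref{S2}) contains $-\nabla^mB_{ab}\nabla_m\ov B^{ab}$. It contains no other derivative of $B_{ab}$, and none of the highest component of $\Psi$. The field $X$ enters only these two components, without derivatives, and $B_{ab}\propto Y^2X_{ab}$ on our background. For $\alpha\neq0$ the Hessian of $X$ thus has the scalar principal symbol $\alpha|Y^2|^2p^2$, and has no differential inverse. Altogether:

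\res{Result 2}{Consider (\ref{S2}) in any of the three $\N=2$ versions.
\begin{itemize}
\item[(i)] No auxiliary field of the minimal multiplet belongs to any eliminable set.
\item[(ii)] On shell, every field of the second compensator, $\rho$ included, is a local function of the minimal multiplet.
\item[(iii)] $P$ and $E_m$ are eliminable, but $\rho$, $H_m$ and $\sigma$ belong to no eliminable set.
\end{itemize}}

Part (i) is the negative half of the conjecture, and (ii) is the sense in which its positive half is true. By (iii), that half is false if fields are to be eliminated by their own equations. There is no conflict between (ii) and (iii). Once $\rho$ and $H_m$ (or $\sigma$) have been solved for, the equation of $\rho$ and the constraint (or the equation of $\sigma$) remain, as differential equations for $\Lambda$ and $I$.

\section{Other supersymmetrizations of ${\cal R}^4$}

String amplitudes fix the correction only up to terms that vanish on the lowest order shell, and such terms do affect the auxiliary fields. As an example, add $R\ov R\,\nabla^2W^2+{\rm h.c.}$ to the old minimal integrand. Then $K_1$ acquires an $M\ov M$ block with symbol $\ov C^2p^2$, which does not mix with $A_m$, and $M$ fails Test B. So the positive half of the conjecture depends on the choice of supersymmetrization.

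One could hope to use this freedom in the opposite direction. For instance, $G^mG_m\nabla^2W^2+{\rm h.c.}$ contributes to the kinetic term of $A_m$, as $G^mG_m$ does in the supersymmetric Gauss--Bonnet combination \cite{cfgp}. We now show that no choice of such terms removes the obstruction.

\subsection{The $\N=1$ case}

In old or new minimal supergravity, let
\begin{equation}
S_1=\int d^4x\,d^4\theta\,E\,{\cal L}. \label{gen}
\end{equation}
Here ${\cal L}$ is any real invariant polynomial of dimension 6 in the curvature superfields and their covariant derivatives, with at least four factors in each term. We require only that $C^2\ov C^2$ has a nonzero coefficient on Ricci-flat metrics. In the old minimal theory nothing is lost by using a full superspace integral. By \cite{brandt}, the only other invariants are chiral integrals of polynomials in $W_{ABC}$, and these cannot have the dimension of ${\cal R}^4$.

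\paragraph{The form of $K_1$.}
At fourth order all factors can be linearized, and
\begin{equation}
S_1^{(4)}=\int d^4x\,D^2{\cal Y}\,\big| , \label{DY}
\end{equation}
with ${\cal Y}$ a quartic polynomial of dimension 7. This is the only property of (\ref{gen}) that we shall use. To obtain $K_1$, we evaluate two factors on the background and two on a bosonic fluctuation with $R=0$. Divergence-free vectors and on-shell gravitons are such fluctuations.

On the background (\ref{waves}), the only nonzero superfields are $\ov W$, $\ov D\,\ov W$ and their spacetime derivatives. They obey $\ov W|=0$, $D\ov W=0$ and $D\ov D\,\ov W\propto\partial\ov W$. So both derivatives in (\ref{DY}) must act on the fluctuation, and each background factor becomes $\ov C$ or a derivative of it. The two remaining factors $O_1,O_2$ have total dimension at most 3.

When $R=0$, all bosonic components are neutral under R-symmetry. Since $D^2$ is charged, it annihilates every bosonic factor. Both $O_i$ must then be fermionic, with $D^2(O_1O_2)|\propto DO_1|\,DO_2|$. This forces each $O_i$ to have dimension $3/2$, and leaves no derivatives for $\ov C$. Neutrality of $DO_i$ allows only
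\begin{equation}
W_{ABC},\qquad\chi_A,\qquad\Gamma_{A\dot A\dot B}=\ov D_{(\dot B}G_{A\dot A)},
\end{equation}
of Lorentz spins $(\frac32,0)$, $(\frac12,0)$ and $(\frac12,1)$. In the old minimal case $\chi=0$. The product $\ov C\,\ov C$ has spins $(0,0)$, $(0,2)$ and $(0,4)$, so no mixed product of these superfields can occur. The relevant part of ${\cal Y}$ is a linear combination of
\begin{equation}
\ov C^2W^2,\qquad\ov C^2\chi^2,\qquad\ov C^2\,\Gamma^2,\qquad(\ov C\,\ov C)_{(0,2)}\cdot(\Gamma\Gamma)_{(0,2)} . \label{four}
\end{equation}
For an on-shell graviton $G_m=0$ and only the first term survives. Its coefficient is thus fixed by that of $C^2\ov C^2$, and is not zero. We leave the other three coefficients arbitrary.

\paragraph{Components.}
Take a flat metric and divergence-free vectors $a$ and $b$, as in (\ref{ab}). In the old minimal case $b=0$. Then $DW|$ is proportional to $f(a)$, and $D\chi|$ to $f(b)$. We also need $D_B\Gamma_{A\dot A\dot B}|$. For a wave of momentum $p$ and polarization $\varepsilon$, put $x_{BA\dot B\dot A}=p_{B(\dot B}\varepsilon_{A\dot A)}$, with only the dotted indices symmetrized. We use $\{D,\ov D\}=-2i\partial$.

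For $a$, write $D\ov D=\frac12\{D,\ov D\}+\frac12[D,\ov D]$. In the part symmetric in $AB$ the commutator gives the Ricci tensor, which vanishes, so half of the anticommutator remains. In the antisymmetric part $D^AG_{A\dot A}=0$ gives $D^A\ov D_{\dot B}G_{A\dot A}=\{D^A,\ov D_{\dot B}\}G_{A\dot A}$, the whole anticommutator. The result is $x_{(BA)}+2x_{[BA]}$.

For $b$, the Weyl multiplet is flat. Then $G_{A\dot A}=[D_A,\ov D_{\dot A}]\ell$, with $\ell\propto L-1$ and $\ell|=0$. Since $\ov D_{(\dot A}\ov D_{\dot B)}=0$, we get $\Gamma_{A\dot A\dot B}=-2i\partial_{A(\dot A}\ov D_{\dot B)}\ell$, and so $D_B\Gamma_{A\dot A\dot B}|=-i\partial_{A(\dot A}b_{B\dot B)}$. In the same normalization the result is $x_{AB}=x_{(BA)}-x_{[BA]}$.

In both cases $2D_B\Gamma_A|$ therefore equals
\begin{equation}
\beta_{BA}=(1+s)\,x_{BA}+(1-s)\,x_{AB},\qquad s=2\ \text{for }a,\quad s=-1\ \text{for }b . \label{beta}
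\end{equation}

Now let $p$ have only the light-cone components $p_{1\dot1}=u$ and $p_{2\dot2}=v$, scaled so that $e^{iqt}$ has $u=v=q$. Put $f_{BA}=p_{(B\dot1}\varepsilon_{A)\dot2}-p_{(B\dot2}\varepsilon_{A)\dot1}$. The nonzero components, labelled by their undotted indices, are:
\begin{center}
\begin{tabular}{c|ccc}
 & $\varepsilon_{1\dot2}=1$ & $\varepsilon_{2\dot1}=1$ & $\varepsilon_{1\dot1}=-\varepsilon_{2\dot2}=1$, $u=v=\omega$\\ \hline
$\beta_{\dot1\dot1}$ & & $\beta_{12},\beta_{21}=(1\pm s)u$ & $\beta_{11}=2\omega$\\
$\beta_{\dot2\dot2}$ & $\beta_{21},\beta_{12}=(1\pm s)v$ & & $\beta_{22}=-2\omega$\\
$\beta_{\dot1\dot2}$ & $\beta_{11}=u$ & $\beta_{22}=v$ & $\beta_{21}=-\beta_{12}=s\omega$\\
$f$ & $f_{11}=u$ & $f_{22}=-v$ & $f_{12}=f_{21}=-\omega$
\end{tabular}
\end{center}
Undotted indices are contracted by
\[
\langle m,m'\rangle=m_{11}m'_{22}+m_{22}m'_{11}-m_{12}m'_{21}-m_{21}m'_{12}.
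\]
The $h_1h_2$ part of $\ov C\,\ov C$ is invariant under rotations about $x^3$. So (\ref{four}) gives $e^{iqt}$ times the bilinear form
\begin{equation}
w_{ss'}\langle f,f'\rangle+t_1\big(\langle\beta_{\dot1\dot1},\beta'_{\dot2\dot2}\rangle+\langle\beta_{\dot2\dot2},\beta'_{\dot1\dot1}\rangle\big)+t_2\langle\beta_{\dot1\dot2},\beta'_{\dot1\dot2}\rangle .
\end{equation}
Here $w_{ss'}={\rm diag}(w,\tilde w)$ in the basis $(a,b)$. The constant $w$ is nonzero, and $\tilde w,t_1,t_2$ are arbitrary.

Pairing the first column of the table with the second, and the third with itself, gives the full symbols of $e^{-iqt}K_1$ in our two sectors:
\begin{align}
k_\perp^{ss'}&=-2t_1(1+ss')\,vu'+(t_2-w_{ss'})\,uv', \label{kperp}\\
k_\parallel^{ss'}&=2\,(ss't_2-4t_1-w_{ss'})\,\omega\omega' . \label{kpar}
\end{align}
Momentum conservation sets $u'=-u-q$, $v'=-v-q$ and $\omega'=-\omega-q$.

These formulas can be checked against a known result. The Lorentz scalar $\Gamma^2$ has $t_2=-2t_1$. For $s=s'=2$ and $q=0$, both symbols then vanish when $w=-12t_1$, which is the Gauss--Bonnet combination. Taking ${\sf c}$ times $W^2$ minus ${\sf a}$ times this combination means $w={\sf c}-{\sf a}$ and $t_1={\sf a}/12$. The parity even and parity odd parts of (\ref{kperp}) are then proportional to ${\sf c}$ and $5{\sf a}-3{\sf c}$. These are the coefficients of $F^2$ and $F\tilde F$ in the superconformal anomaly \cite{afgj}.

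\paragraph{Old minimal supergravity.}
Here $s=s'=2$, and in each sector $K_0$ is a nonzero number. By Test B both symbols must be independent of the momentum. For
\begin{equation}
k_\perp=10t_1\,v(u+q)-(t_2-w)\,u(v+q)
\end{equation}
this requires $t_1=0$ and $t_2=w$. But then $k_\parallel=-6w\,\omega(\omega+q)$, which is not constant.

\paragraph{New minimal supergravity.}
By (\ref{ab}), $K_0$ vanishes for $A_m$ alone. For the pair $(A_m,V_m)$ it is proportional to $\tau={\rm diag}(1,-1)$ in the basis $(a,b)$. The coefficient of $uv$ in (\ref{kperp}) is
\begin{equation}
{\cal M}=2t_1{\cal Q}-t_2\begin{pmatrix}1&1\\1&1\end{pmatrix}+\begin{pmatrix}w&0\\0&\tilde w\end{pmatrix},\qquad{\cal Q}=\begin{pmatrix}5&-1\\-1&2\end{pmatrix}.
\end{equation}
By Test B, $\tau{\cal M}$ and $\tau k_\parallel$ must be nilpotent. The vanishing of their traces gives
\begin{equation}
6t_1+w-\tilde w=0,\qquad3t_2-w+\tilde w=0,
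\end{equation}
so $t_2=-2t_1$. Then ${\cal M}={\rm diag}(12t_1+w,\,6t_1+\tilde w)$ is diagonal and must vanish. In particular $t_1=-w/12\neq0$. What remains of (\ref{kperp}) is the first order symbol
\begin{equation}
k_\perp=2t_1q\,(v-u)\,{\cal Q}.
\end{equation}
Since ${\rm tr}\,\tau{\cal Q}=3$, the matrix $\tau k_\perp$ is not nilpotent. We have proved:

\res{Result 3}{In old minimal and in new minimal supergravity, for every supersymmetrization (\ref{gen}) of $C^2\ov C^2$, no eliminable set contains $A_m$.}

\subsection{The $\N=2$ case}

Let $S_1$ be the full superspace integral of any real, Lorentz and SU(2) invariant quartic polynomial in the superfields $W,Y,U,X$ and their conjugates, with a nonzero coefficient for $W^2\ov W^2$. By dimension, these are all the integrands for ${\cal R}^4$ that are at least quartic in the curvature superfields of the minimal multiplet.

We use the off-shell reduction of \cite{yamada}. Under one supersymmetry, the minimal multiplet splits into the $\N=1$ Weyl multiplet, a chiral multiplet of weight one, a gravitino multiplet and two abelian vector multiplets. Setting the last three to zero is preserved by that supersymmetry, and leaves the old minimal multiplet. In this truncation $Y$ and $I$ vanish, $X$ reduces to $M$, and $U_m$ and $\Phi^3_m$ are multiples of $A_m$.

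Perform six of the eight $\theta$ integrals in $S_1^{(4)}$ and then truncate. The result has the form (\ref{DY}), with $w\neq0$. By the old minimal computation, its Hessian has positive order in at least one of the sectors ($\perp$) and ($\parallel$). This Hessian is a linear combination of the $UU$ and $\Phi\Phi$ blocks of the $\N=2$ operator $K_1$. One of these two blocks therefore has positive order in that sector.

It remains to see that these blocks decouple. The auxiliary fields present in the two sectors are the vectors and $Y$. There $K_1$ contains neither $E_m$ nor $H_m$, since $H_m$ enters only through its divergence. By SU(2) invariance it does not mix $U$ with $\Phi$, and it acts as a scalar on the triplet $\Phi$. A term mixing a vector with $Y$ would also contain two Weyl tensors and two derivatives. It would have an odd number of vector indices, so it cannot occur. Finally, as in section 2.2, $K_0^{-1}$ is diagonal on $U$, $\Phi$ and $Y$, with nonzero entries. Test B now gives:

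\res{Result 4}{In all three $\N=2$ versions, and for every such supersymmetrization, no eliminable set contains both $U_m$ and $\Phi_m^{ab}$.}

\subsection{Conclusions and a conjecture}

For the correction $W^2\ov W^2$, Moura's conjecture is true in the three versions of $\N=1$ supergravity. In the three $\N=2$ versions its negative half is true, and its positive half holds only in the form of Result 2(ii). The two halves are of a different nature. The behaviour of the compensator can be changed by terms that vanish on shell. The obstruction for the R-symmetry connections survives all such terms in the classes of section 3.

None of this prevents solving for the auxiliary fields order by order in $\alpha$, as is usual in an effective theory. It shows that the inverse of their kinetic operator then involves an unbounded number of derivatives.

Results 3 and 4 do not cover integrands with terms quadratic or cubic in the curvatures. Nor do they cover general nonminimal integrands, or $\N=2$ integrands involving the second compensator, where spinors of dimension $1/2$ lengthen the list (\ref{four}). We conjecture that in these cases too the full set of auxiliary fields is never eliminable.

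\begin{thebibliography}{99}
\bibitem{n1} W. Siegel and S. J. Gates, Nucl. Phys. B147 (1979) 77; M. F. Sohnius and P. C. West, Phys. Lett. B105 (1981) 353; T. Kugo and S. Uehara, Nucl. Phys. B226 (1983) 49; S. Ferrara, L. Girardello, T. Kugo and A. Van Proeyen, Nucl. Phys. B223 (1983) 191.
\bibitem{talk} F. Moura, {\em Four dimensional supersymmetrization of ${\cal R}^4$}, hep-th/0306285.
\bibitem{m2} F. Moura, {\em Four dimensional ``old minimal'' $\N=2$ supersymmetrization of ${\cal R}^4$}, hep-th/0212271.
\bibitem{n2} B. de Wit, J. W. van Holten and A. Van Proeyen, Nucl. Phys. B184 (1981) 77; B. de Wit, R. Philippe and A. Van Proeyen, Nucl. Phys. B219 (1983) 143.
\bibitem{bbh} G. Barnich, F. Brandt and M. Henneaux, {\em Local BRST cohomology in the antifield formalism: I}, hep-th/9405109, section 15.
\bibitem{bg} G. Barnich and M. Grigoriev, {\em Parent form for higher spin fields on anti-de Sitter space}, hep-th/0602166.
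\bibitem{pog} G. A. Pogudin, {\em Primary differential nil-algebras do exist}, Moscow Univ. Math. Bull. 69 (2014) 33.
\bibitem{dks} S. Deser, J. H. Kay and K. S. Stelle, Phys. Rev. Lett. 38 (1977) 527.
\bibitem{m1} F. Moura, {\em Four dimensional $\N=1$ supersymmetrization of ${\cal R}^4$ in superspace}, hep-th/0106023.
\bibitem{m08} F. Moura, {\em Higher-order string effective actions and off-shell $d=4$ supergravity}, arXiv:0801.4058.
\bibitem{dkz} B. de Wit, S. Katmadas and M. van Zalk, {\em New supersymmetric higher-derivative couplings: Full $\N=2$ superspace does not count!}, arXiv:1010.2150.
\bibitem{ops} M. Ozkan, Y. Pang and E. Sezgin, {\em Higher derivative supergravities in diverse dimensions}, arXiv:2401.08945.
\bibitem{brw} E. Bergshoeff, M. de Roo and B. de Wit, Nucl. Phys. B182 (1981) 173.
\bibitem{cfgp} S. Cecotti, S. Ferrara, L. Girardello and M. Porrati, Phys. Lett. B164 (1985) 46.
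\bibitem{brandt} F. Brandt, {\em Local BRST cohomology in minimal $D=4$, $\N=1$ supergravity}, hep-th/9609192.
\bibitem{afgj} D. Anselmi, D. Z. Freedman, M. T. Grisaru and A. A. Johansen, {\em Nonperturbative formulas for central functions of supersymmetric gauge theories}, hep-th/9708042.
\bibitem{yamada} Y. Yamada, {\em Off-shell $\N=2\to\N=1$ reduction in 4D conformal supergravity}, arXiv:1902.00121.
\end{thebibliography}

\end{document}
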